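\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Ty}{\mathrm{Ty}}
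\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\args}{\mathrm{args}}
\newcommand{\tU}{\mathsf{U}}
\newcommand{\tN}{\mathsf{N}}
\newcommand{\tW}{\mathsf{W}}
\newcommand{\tId}{\mathsf{Id}}
\newcommand{\tZ}{\mathsf{0}}
\newcommand{\tO}{\mathsf{1}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\tsup}{\mathsf{sup}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\elim}{\mathsf{elim}}
\newcommand{\up}{{\uparrow}}
\newcommand{\ext}{\sqsupseteq}

\title{Fully complete game semantics of Martin-L\"of type theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a game semantics of intensional \emph{Martin-L\"of type theory (MLTT)} with Pi-, Sigma-, Zero-, One-, sum, N-, W- and Id-types and a cumulative hierarchy of universes, and prove it \emph{fully and faithfully complete at every type}. Each winning strategy denotes a term, and two terms denote the same strategy exactly when they are judgmentally equal. Strategies are innocent strategies on a single arena. They are composed by interaction, no quotient is taken, and they are not assumed to be finite or computable. The main idea is to interpret an inductive type by the game in which Player defends the induction principle for her own strategy. We also show that the usual flat game of natural numbers violates the computation rule of N-type on open terms.
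\end{abstract}

\noindent\textbf{Keywords:} game semantics; Martin-L\"of type theory; full completeness; inductive types; universes.

\tableofcontents

\section{Introduction}

\subsection{Martin-L\"of type theory and its semantics}
\emph{Martin-L\"of type theory (MLTT)} \cite{ML84,Hof97} is at once a foundation of constructive mathematics and a programming language. In its intensional form, a type may contain programs, and the rules identify two programs only when they compute to the same thing. A semantics of MLTT can therefore be inaccurate in two ways: it may contain elements that no program defines, and it may identify programs that the theory keeps apart. A model without the first defect is called \emph{fully complete}, and one without the second is called \emph{faithful}.

\subsection{Game semantics}
\emph{Game semantics} \cite{HO00,McC98} reads a type as a game between \emph{Player} and \emph{Opponent}, and a term as a strategy for Player. It has produced models free of both defects for simply typed and polymorphic calculi. For dependent types, the known completeness theorems \cite{AJV15,VJA18,BL18} concern calculi with finite base types, and they do not cover Id-types in general. The natural numbers look like a real obstacle: every function $\NN\to\NN$ gives a winning strategy on the usual game, while MLTT does not even define all the recursive ones.

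\subsection{Main results}
Yamada \cite{Yam19} introduced \emph{predicate games}, whose rules depend on the strategy that Player declares, and used them to give game semantics of MLTT with One-, Zero-, N-, Pi-, Sigma- and Id-types. He later added universes \cite{Yam22}. These two articles leave full completeness and W-types, respectively, to future work, and the first expects full completeness to need a modification of MLTT. We obtain both, together with faithfulness, for the standard rules.

\begin{theorem*}[Fully and faithfully complete game semantics of MLTT]
Let MLTT have Pi- and Sigma-types with their $\eta$-rules, Zero-, One-, sum, N-, W- and Id-types with their dependent eliminators, and cumulative universes $\tU_0,\tU_1,\dots$. Predicate games and winning innocent strategies form a model $\GG$ of MLTT with the following property. For \emph{every} context $\Gamma$ and \emph{every} type $A$ in $\Gamma$, the interpretation is a bijection
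\[
\{\,\text{terms }\Gamma\vdash t:A\,\}/\text{judgmental equality}\;\;\cong\;\;\{\,\text{winning strategies on the game of }\Gamma\vdash A\,\}.
\]
It is also bijective on types, contexts and substitutions, so $\GG$ is isomorphic to the term model (Theorem~\ref{thm:main}).
\end{theorem*}

The definition of $\GG$ (\S\ref{sec:pgames}) mentions neither terms nor derivations, and `winning' has its usual meaning of total and noetherian. The key idea is that a strategy $\sigma$ plays on an inductive type by defending the induction principle \emph{at $\sigma$ itself}. This is possible because the rules of a predicate game may depend on the strategy. As an application we obtain:

\begin{corollary*}[Intensionality and Markov's principle]
The model $\GG$ satisfies all three of Streicher's criteria of intensionality. It has no winning strategy for function extensionality or for Markov's principle (\S\ref{sec:intensionality}--\ref{sec:markov}).
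\end{corollary*}

\subsection{Related work and our contributions}
Abramsky, Jagadeesan and V\'ak\'ar \cite{AJV15,VJA18} give a faithful game model of a theory with One-, Pi-, Sigma- and Id-types and finite inductive families. It is fully complete at types with no Id-type or with one strictly positive Id-type, and they leave definability at the remaining types open. Blot and Laird \cite{BL18} prove completeness results for a calculus with Booleans and control operators. Clairambault \cite{Cla09} interprets inductive types by winning conditions in a propositional setting.

The closest work is Yamada's \cite{Yam19,Yam22}. We take from it the notion of a predicate game, and the idea of encoding a type by a strategy that plays symbols for type formers. We do not use his interpretation of N-type. Indeed, Proposition~\ref{prop:flat} shows that it fails the computation rule for the successor on open terms. (Here and below we refer to the arXiv version of \cite{Yam19}.) Two earlier preprints \cite{Yam16a,Yam16b}, based on other games, announce a surjective interpretation, which the second states to be injective when Id-types are excluded. They do not list W-types, and the later article \cite{Yam19} does not claim full completeness.

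To our knowledge, $\GG$ is the first game model of MLTT that interprets W-types. It is also the first that is both fully complete and faithful in the presence of arbitrary Id-types, let alone together with N-type, W-types and universes.

Several ingredients are borrowed. Universal arenas for the untyped $\lambda$-calculus are due to Ker, Nickau and Ong \cite{KNO02}. Playing copy-cat at an unknown type goes back to Hughes's fully complete model of System~F \cite{Hug97}. Our constructors are Parigot's \cite{Par88}, and the description of an inductive type by an induction principle that mentions its own subject is the idea of the \emph{self types} of Fu and Stump \cite{FS14}. The computability argument in \S\ref{sec:computability} is of a standard kind \cite{AOV18,Coq19}; we include it so that it covers exactly our theory. As in \cite{CH19,CCF26}, it uses a denotational model to tell type formers apart. What is new is the game obtained from these ingredients, and the theorem that its winning strategies are exactly the terms.

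\subsection{Concluding remarks}
Three points delimit the result. First, One-type has Martin-L\"of's rules, with an eliminator and no $\eta$-rule. That rule holds in \cite{Yam19} but not in $\GG$, and we do not prove completeness for the theory extended by it. Second, the rules of our games test equalities between strategies, as the games for Id-types in \cite{Yam19} do. Third, although $\GG$ is defined without the syntax, we prove that its winning strategies compose by way of the syntax. No elementary proof of this can be expected, since it implies the consistency of MLTT.

\subsection{The structure of this article}
We set up an untyped calculus of strategies in \S\ref{sec:games}, and define our predicate games in \S\ref{sec:pgames}. In \S\ref{sec:semantics} we prove, in this order, that the interpretation is faithful, that terms denote winning strategies, and that winning strategies are definable. The applications come last.

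\section{Games and strategies for the untyped calculus}\label{sec:games}
We use arenas, legal positions, P-views and innocent strategies as in \cite{HO00,McC98}; they are recalled in \cite[\S2]{Yam19}. Except in Proposition~\ref{prop:flat}, all moves are questions and \emph{strategy} means innocent strategy. Such a strategy is determined by the P-views that it contains.

\subsection{Arenas and innocent strategies}
Let $o$ be the arena with one move. We need only the following standard facts.

\begin{theorem}[Cartesian closure and decomposition \cite{HO00,McC98}]\label{thm:HO}
\leavevmode
\begin{enumerate}
\item Arenas and strategies, composed by interaction and hiding, form a cartesian closed category. It has countable products $\&$, given by disjoint union of arenas.
\item Let $E=\&_{h}(B_h\Rightarrow o)$ be a countable product. A strategy $E\to o$ either makes no move, or equals $\mathrm{ev}\circ\langle\pi_h,\tau\rangle$ for a unique $h$ and a unique $\tau:E\to B_h$. In the second case its first move is the initial move of the factor $h$, and deleting the first two moves from its nonempty P-views gives those of $\tau$.
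\end{enumerate}
\end{theorem}

\subsection{A universal arena}
\begin{definition}[Universal arena]
The moves of the arena $\cD$ are the sequences $w_0(l_1,w_1)\dots(l_k,w_k)$, where $k\geqslant0$ and all $l_i,w_i\in\NN$. Such a move belongs to Opponent if $k$ is even, and to Player otherwise. It is initial if $k=0$, and it enables its extensions by one pair $(l,w)$.
\end{definition}

Up to a renaming of moves, $\cD=\&_{w\in\NN}(\cD^{\NN}\Rightarrow o)$. Fix a set of \emph{symbols}
\[
\cK=\{\sharp\Pi,\sharp\Sigma,\sharp\tZ,\sharp\tO,\sharp{+},\sharp\tN,\sharp\tW,\sharp\tId\}\cup\{\,\sharp\tU_i\mid i\leqslant\omega\,\}.
\]
For a countable set $X$ of \emph{variables}, let $\Str(X)$ be the set of strategies $\cD^{\cK\cup X}\to\cD$. Each $h\in\cK\cup X$ also stands for the corresponding projection, which is a copy-cat. Weakening is injective, so we regard $\Str(X)$ as a subset of $\Str(X')$ when $X\subseteq X'$. The \emph{substitution} $\sigma[\vec\alpha/\vec x]$ is the composite of $\sigma$ with the pairing that has $\vec\alpha$ at $\vec x$ and projections elsewhere.

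For $w\in\NN$ and an infinite sequence $\vec\alpha$ in $\Str(X)$, let $\sigma(w;\vec\alpha):\cD^{\cK\cup X}\to o$ be the $w$th component of $\sigma$ evaluated at $\vec\alpha$. By cartesian closure, giving $\sigma$ amounts to giving the family of all $\sigma(w;\vec y)$, where $\vec y=y_0,y_1,\dots$ are fresh variables. So we may define, for $j\in\{0,1\}$,
\begin{align*}
(\sigma\,\alpha)(w;\vec y)&=\sigma(w;\alpha,\vec y), & (\lambda x.\sigma)(w;x,\vec y)&=\sigma(w;\vec y),\\
(\sigma.j)(w;\vec y)&=\sigma(2w+j;\vec y), & \langle\sigma_0,\sigma_1\rangle(2w+j;\vec y)&=\sigma_j(w;\vec y).
\end{align*}
These operations express isomorphisms $\cD\cong(\cD\Rightarrow\cD)$ and $\cD\cong\cD\mathbin{\&}\cD$. They commute with substitution and satisfy
\begin{equation}\label{eq:betaeta}
(\lambda x.\sigma)\,\alpha=\sigma[\alpha/x],\qquad \lambda x.\sigma\,x=\sigma\ \ (x\text{ fresh}),\qquad \langle\sigma_0,\sigma_1\rangle.j=\sigma_j,\qquad\langle\sigma.0,\sigma.1\rangle=\sigma.
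\end{equation}

A \emph{spine} $e$ is a finite list of strategies and digits $0,1$. We write $\sigma\cdot e$ for the result of performing the corresponding applications and projections on $\sigma$, from left to right. Let $\args(e)$ be the list of strategies in $e$, let $j_0,\dots,j_{k-1}$ be its digits, and put $[e]=\sum_l2^lj_l$. Then
\begin{equation}\label{eq:spine}
(\sigma\cdot e)(w;\vec y)=\sigma(2^kw+[e];\,\args(e),\vec y).
\end{equation}

\begin{lemma}[Separation]\label{lem:sep}
Let $h,h'\in\cK\cup X$. If $h\cdot e=h'\cdot e'$ in $\Str(X)$, then $h=h'$, $\args(e)=\args(e')$, and $e$ and $e'$ have the same list of digits.
\end{lemma}
\begin{proof}
Apply \eqref{eq:spine} to both sides, and use the uniqueness in Theorem~\ref{thm:HO}(2). We get $h=h'$, and $2^kw+[e]=2^{k'}w+[e']$ for all $w$, so the digits agree. We also get that the infinite sequences $\args(e),\vec y$ and $\args(e'),\vec y$ agree. If one of the two finite lists were shorter, then $y_0$ would occur in the other. This is impossible, because a strategy in $\Str(X)$ never moves in the copy $y_0$ of $\cD$.
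\end{proof}

\subsection{Constructors}
\begin{definition}[Constructors]\label{def:constructors}
The \emph{constructors} come in five groups: $\{\star\}$, $\{\inl,\inr\}$, $\{\zero,\suc\}$, $\{\tsup\}$ and $\{\refl\}$. Here $\star$ and $\zero$ take no argument, $\tsup$ takes two, and the others take one. For a constructor $c$, let $\vec m$ list one fresh variable $m_{c'}$ for each $c'$ in its group, let $C$ be another fresh variable, and define
\[
c(\vec\alpha)=\lambda C.\lambda\vec m.\;m_c\,\vec\alpha\,\vec r.
\]
The list $\vec r$ is $\nu\,C\,\vec m$ for $\suc(\nu)$, is $\lambda b.\,\varphi\,b\,C\,\vec m$ for $\tsup(\alpha,\varphi)$, and is empty otherwise.
\end{definition}

\begin{lemma}[Separation of constructors]\label{lem:cons}
If $c$ and $c'$ are in the same group and $c(\vec\alpha)=c'(\vec\alpha')$, then $c=c'$ and $\vec\alpha=\vec\alpha'$. No $c(\vec\alpha)$ has the form $h\cdot e$.
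\end{lemma}
\begin{proof}
Apply both sides to fresh variables $C,\vec m$, and use Lemma~\ref{lem:sep}.
\end{proof}

\section{Predicate games}\label{sec:pgames}
We first explain why N-type needs a new game. In the \emph{flat} game $N$, Opponent asks a question and Player answers with a number; let $\underline n$ be the strategy that answers $n$. Write $\bullet$ for the composition of strategies on $N\Rightarrow N$.

\begin{proposition}[Failure of the flat game]\label{prop:flat}
Let $s$ and $r$ be strategies on $N\Rightarrow N$ with $s\bullet\underline0=\underline1$, $s\bullet\underline1=\underline2$ and $r\bullet\underline0=\underline1$. Then $r\bullet s$ is not the strategy $k$ that answers $0$ at once.
\end{proposition}
\begin{proof}
If $r\bullet s=k$, then $r\bullet\underline1=k\bullet\underline0=\underline0$. So each of $r$ and $s$ takes two different values, and must reply to the initial question by questioning its argument. Hence so does $r\bullet s$, whereas $k$ does not.
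\end{proof}

In MLTT, the recursion with base case $1$ and constant step $0$ defines a term $r$ with $r(0)=1$ and $x:\tN\vdash r(\suc(x))=0$. So no choice of recursor validates the computation rules if numerals are flat, weakened numerals answer at once, and terms are compared as strategies. This applies to \cite[\S4.5.3]{Yam19}.

There is a second problem. If Opponent can only supply numerals, then Player may treat each numeral separately, and undefinable strategies win.

We solve both problems by changing Opponent's question. He offers an unknown predicate $C$, a proof of $C\,\zero$ and an induction step, and he demands a proof of $C\,\sigma$, where $\sigma$ is \emph{Player's own strategy}. When the roles are reversed and Player questions a number, she offers a predicate, a base case and a step. Opponent can test the step only by supplying an induction hypothesis along with the predecessor. Player must therefore treat all successors at once, as a term does.

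We define the unfolding of types in \S\ref{sec:unfold}, the games in \S\ref{sec:rules}, and the structure $\GG$ in \S\ref{sec:G}.

\subsection{Codes and their unfolding}\label{sec:unfold}
Types will be represented by strategies. A \emph{code} is a strategy of one of the forms
\[
\Pi(A,B),\quad\Sigma(A,B),\quad\tU_i\ (i\leqslant\omega),\qquad\tZ,\quad\tO,\quad A+B,\quad\tN,\quad\tW(A,B),\quad\tId(A,\alpha,\beta),
\]
where each expression abbreviates the corresponding symbol applied to the displayed strategies; for example, $\Pi(A,B)=\sharp\Pi\,A\,B$. An \emph{atom} is a strategy $x\cdot e$ with $x$ a variable. By Lemma~\ref{lem:sep}, no atom is a code, and a code determines its form and its components. Atoms and the codes $\tU_i$ are called \emph{terminal}. The code $\tU_\omega$ will classify all types.

\begin{notation}
We write $\Pi_{x:A}B$ for $\Pi(A,\lambda x.B)$, and $A\to B$ if $x$ is fresh for $B$. The last six forms above are called \emph{inductive}. We write them as $I(\vec u)$, where $I$ is the former together with its parameters, and $\vec u$ are the \emph{indices}. For $I=\tId(A,-,-)$ the indices are $\alpha,\beta$, and they range over the list of declarations $\Theta_I=(x:A,\,x':A)$. In all other cases $\vec u$ and $\Theta_I$ are empty.
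\end{notation}

\begin{definition}[Induction principles]\label{def:ind}
Each inductive $I$ has the following constructors $c$ and \emph{method codes} $M_c$, which depend on a variable $C$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|l}
I&c&M_c\\\hline
\tZ&\text{none}&\\
\tO&\star&C\,\star\\
A+B&\inl&\Pi_{a:A}\,C\,\inl(a)\\
&\inr&\Pi_{b:B}\,C\,\inr(b)\\
\tN&\zero&C\,\zero\\
&\suc&\Pi_{n:\tN}\,(C\,n\to C\,\suc(n))\\
\tW(A,B)&\tsup&\Pi_{a:A}\,\Pi_{f:B\,a\to\tW(A,B)}\,\big((\Pi_{b:B\,a}\,C\,(f\,b))\to C\,\tsup(a,f)\big)\\
\tId(A,-,-)&\refl&\Pi_{a:A}\,C\,a\,a\,\refl(a)
\end{array}
\]
For $\ell\in\{0,\omega\}$, put $K_\ell=\Pi_{\vec x:\Theta_I}(I(\vec x)\to\tU_\ell)$. The \emph{induction principle at $\sigma$} is the code
\[
\Ind_\ell(I(\vec u),\sigma)=\Pi_{C:K_\ell}\,\Pi_{\vec m:\vec M}\;C\,\vec u\,\sigma,
\]
where $\vec m:\vec M$ lists one declaration $m_c:M_c$ for each constructor of $I$.
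\end{definition}

\begin{definition}[Unfolding]
A \emph{state} is a pair of strategies, written $\sigma:A$. An \emph{$\ell$-unfolding} is a finite sequence of the following steps, each starting where the previous one ends.
\begin{itemize}
\item From $\sigma:\Pi(A,B)$, \emph{read} a strategy $\alpha$, \emph{record} the state $\alpha:A$, and go to $\sigma\,\alpha:B\,\alpha$.
\item From $\sigma:\Sigma(A,B)$, read $0$ and go to $\sigma.0:A$, or read $1$ and go to $\sigma.1:B\,(\sigma.0)$.
\item From $\sigma:I(\vec u)$, go to $\sigma:\Ind_\ell(I(\vec u),\sigma)$.
\end{itemize}
The items read form a spine $e$, and an unfolding of $\sigma:A$ ends in a state $\sigma\cdot e:T$. It is \emph{complete} if $T$ is terminal.
\end{definition}

The second component of a state determines which kind of step applies. So a complete $\ell$-unfolding is determined by its first state, $\args(e)$ and the digits of $e$.

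\subsection{Predicate games of codes}\label{sec:rules}
An \emph{environment} is a list $\Gamma=(x_1:A_1,\dots,x_n:A_n)$ of declarations of distinct variables, with $A_k\in\Str(\{x_1,\dots,x_{k-1}\})$. A \emph{claim} $\Gamma\vdash\sigma:A$ is an environment together with a state over its variables. It is an \emph{axiom} if $\sigma$ is a variable $x$ and $x:A$ occurs in $\Gamma$. The \emph{symbol declarations of level $i\leqslant\omega$} are
\begin{gather*}
\sharp\tZ,\sharp\tO,\sharp\tN:\tU_i,\qquad\sharp\tU_j:\tU_i\ \ (j<i),\qquad\sharp{+}:\tU_i\to\tU_i\to\tU_i,\\
\sharp\Pi,\sharp\Sigma,\sharp\tW:\Pi_{A:\tU_i}((A\to\tU_i)\to\tU_i),\qquad\sharp\tId:\Pi_{A:\tU_i}(A\to A\to\tU_i).
\end{gather*}

\begin{definition}[Attacks and defences]
An \emph{attack} on $\Gamma\vdash\sigma:A$ is a complete $0$-unfolding of $\sigma:A$ in which every strategy read is a fresh variable; the choice of names is immaterial. Let it end in $\sigma\cdot e:T$, and let $\Gamma'$ be $\Gamma$ followed by the recorded states.

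A \emph{defence} against this attack is a complete $\omega$-unfolding, over the variables of $\Gamma'$, from a state $h:H$ to a state $h\cdot e':T'$, such that
\begin{itemize}
\item[(D1)] $h:H$ occurs in $\Gamma'$, or $T=\tU_i$ and $h:H$ is a symbol declaration of level $i$;
\item[(D2)] $h\cdot e'=\sigma\cdot e$;
\item[(D3)] $T'=T$, or $T'=\tU_j$ and $T=\tU_i$ with $j\leqslant i$.
\end{itemize}
We call $h$ its \emph{head}. Its \emph{obligations} are the claims $\Gamma'\vdash\alpha:B$, for the states $\alpha:B$ that it records.
\end{definition}

By Lemma~\ref{lem:sep} and (D2), an attack has at most one defence. In a \emph{play} from a claim, Opponent attacks the claim, Player defends, Opponent attacks one of her obligations, and so on. Opponent may not attack an axiom, since there Player is merely copying him.

\begin{definition}[Winning]\label{def:winning}
Let $\cW$ be a set of claims. A claim is \emph{$\cW$-defensible} if every attack on it has a defence whose obligations all lie in $\cW$. The \emph{winning} claims form the least set $\cW$ that contains the axioms and the $\cW$-defensible claims. For this set we just say \emph{defensible}.
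\end{definition}

We now check that this is a winning condition of the usual kind. Recall from \cite{Yam19} that a \emph{predicate game} is an ambient game together with a subgame $G(\sigma)$ for each strategy $\sigma$ on it; we need only innocent $\sigma$. Fix $\Gamma$, with set of variables $X$, and $A\in\Str(X)$. The ambient game consists of the legal positions of $\cD^{\cK\cup X}\Rightarrow\cD$ with at most one initial occurrence. Counting from $0$, we encode a play from $\Gamma\vdash\sigma:A$ by moves as follows.
\begin{itemize}
\item The first attack, with spine $e$, is the initial move $[e]$. A later attack on the $l$th obligation is the move $(l,[e])$ justified by the preceding move.
\item A defence with head $h\in\cK\cup X$ and spine $e'$ is the move $[e']$ in the copy $h$ of $\cD$, justified by the initial move. If instead $h$ is the $l$th variable introduced by an attack, the defence is the move $(l,[e'])$ justified by that attack.
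\end{itemize}
Let $V(\sigma)$ be the set of these sequences. Let $G(\sigma)$ consist of the ambient positions all of whose prefixes have their P-view in $V(\sigma)$. This defines the \emph{predicate game of $\Gamma\vdash A$}.

\begin{proposition}[Winning is totality and noetherianity]
The claim $\Gamma\vdash\sigma:A$ is winning if and only if both of the following hold:
\begin{enumerate}
\item at every odd-length position of $G(\sigma)$, the strategy $\sigma$ has a reply, which stays in $G(\sigma)$;
\item $V(\sigma)$ contains no infinite chain of P-views that increases in the prefix order.
\end{enumerate}
\end{proposition}
\begin{proof}
Two different attacks on a claim first differ at a digit, so they have different numbers $[e]$. Hence the encoding of plays is injective. Encoded plays are P-views, because each non-initial move of Opponent points to the preceding move.

By \eqref{eq:spine} at $w=0$, condition (D2) gives $\sigma([e];\vec y)=h([e'];\args(e'),y_n,y_{n+1},\dots)$, where $y_0,\dots,y_{n-1}$ are the variables introduced by the attack. By Theorem~\ref{thm:HO}(2), the defence is thus the reply of $\sigma$ to the attack, and in the $l$th argument $\sigma$ continues as the strategy of the $l$th obligation. By induction, all defences in a play are the replies of $\sigma$.

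Each member of $V(\sigma)$ lies in $G(\sigma)$, and $\sigma$ is innocent. So (1) says that every attack reached in a play has a defence, and (2) says that no play is infinite. Both hold for a winning claim, by induction on Definition~\ref{def:winning}. Conversely, a claim that is not winning is not an axiom, and it has an attack with no defence, or with a defence that has a non-winning obligation. Iterating this violates (1) or (2).
\end{proof}

The next lemma says that $\Pi$ is played as an implication and $\Sigma$ as an additive product. For inductive $I$, let $\Gamma^I$ be the environment $\Gamma,\,C:K_0,\,\vec m:\vec M$.

\begin{lemma}[Decomposition of attacks]\label{lem:decomp}
For any $\cW$, the claim on the left is $\cW$-defensible if and only if the claims on the right are:
\[
\begin{array}{lcl}
\Gamma\vdash\sigma:\Pi(A,B)&\qquad&\Gamma,x:A\vdash\sigma\,x:B\,x;\\
\Gamma\vdash\sigma:\Sigma(A,B)&&\Gamma\vdash\sigma.0:A\quad\text{and}\quad\Gamma\vdash\sigma.1:B\,(\sigma.0);\\
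\Gamma\vdash\sigma:I(\vec u)&&\Gamma^I\vdash\sigma\,C\,\vec m:C\,\vec u\,\sigma.
\end{array}
\]
On a claim $\Gamma\vdash\sigma:T$ with $T$ terminal, the only attack is the empty one.
\end{lemma}
\begin{proof}
The attacks on the left are the attacks on the right, preceded by the evident steps. Corresponding attacks end in the same environment and state, and defences depend on nothing else.
\end{proof}

\begin{example}
On $\vdash\suc(\zero):\tN$, Opponent introduces $C$, $m_\zero$ and $m_\suc$, and Player calls $m_\suc$. Opponent may then attack the predecessor, or the proof of $C\,\zero$. Player wins either way. The infinite number $\sigma=\suc(\sigma)$ loses, because Opponent can attack the predecessor for ever.

The strategy $x\,(\lambda z.\tN)\,\zero\,(\lambda n.\lambda r.n)$ computes the predecessor of $x:\tN$. When it is attacked, Player calls $x$. An attack on her obligation $\zero$ amounts to the answer `$x$ is zero'. An attack on $\lambda n.\lambda r.n$ amounts to the answer `$x$ is the successor of $n$, and $r$ is the result of your recursion on $n$'. Player then calls $n$.
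\end{example}

\subsection{A structure of predicate games}\label{sec:G}
We use the vocabulary of categories with families (CwFs) \cite{Dyb96,Hof97}.

\begin{definition}[The structure $\GG$]\label{def:G}
\leavevmode
\begin{itemize}
\item The \emph{types of level $i\leqslant\omega$} over $\Gamma$ are the strategies $A$ such that $\Gamma\vdash A:\tU_i$ is winning. Those of level $\omega$ are the \emph{types}.
\item The \emph{contexts} are the environments, up to renaming, in which each $A_k$ is a type over the preceding declarations.
\item The \emph{terms} of $A$ over $\Gamma$ are the strategies $\sigma$ such that $\Gamma\vdash\sigma:A$ is winning.
\item A \emph{morphism} $\Delta\to(x_1:A_1,\dots,x_n:A_n)$ is a pairing of strategies $\varphi_1,\dots,\varphi_n$ such that each $\Delta\vdash\varphi_k:A_k[\vec\varphi/\vec x]$ is winning.
\end{itemize}
Composition and substitution are composition of strategies, and variables are copy-cats. The type formers are the codes, with bound variables abstracted by $\lambda$. Abstraction, application, pairing, projections and constructors are those of \S\ref{sec:games}. The eliminator with motive $C$, which has the extra variables $\vec x,z$, and with methods $\vec\mu$ sends $\sigma$ to $\sigma\,(\lambda\vec x.\lambda z.C)\,\vec\mu$. The maps from a level to a higher level leave a strategy unchanged.
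\end{definition}

We do not yet know that these operations preserve winning. That is part of Theorem~\ref{thm:main}.

\section{Game semantics of Martin-L\"of type theory}\label{sec:semantics}
From now on $\Gamma,\Delta$ are syntactic contexts, and $A,B,t,a,b,\dots$ are syntactic types and terms, unless they occur in a general statement about unfoldings.

\subsection{The type theory and its interpretation}
We use the rules of \cite{Hof97}. Each term former is annotated with the types that occur in its rule, and has them among its premises; we do not display the annotations. Contexts, types and terms are taken \emph{modulo judgmental equality}, which we write as $=$. They form the \emph{term model}. Weakening is left implicit.

Pi- and Sigma-types have abstraction, application, pairing and projections, with the typed versions of \eqref{eq:betaeta}. The inductive types $I(\vec u)$, their constructors and the types $M_c$ are read off from Definition~\ref{def:ind}, where now $C$ is a type family. The elimination rule is
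\[
\frac{\Gamma,\vec x:\Theta_I,z:I(\vec x)\vdash C\ \mathsf{type}\qquad\Gamma\vdash\vec m:\vec M\qquad\Gamma\vdash\vec u:\Theta_I\qquad\Gamma\vdash d:I(\vec u)}{\Gamma\vdash\elim(C,\vec m,d):C[\vec u,d]}.
\]
The computation rule is $\elim(C,\vec m,c(\vec a))=m_c\,\vec a\,\vec r$. Here $\vec r$ is $\elim(C,\vec m,n)$ for $\suc(n)$, is $\lambda b.\,\elim(C,\vec m,f\,b)$ for $\tsup(a,f)$, and is empty otherwise.

There is a type $\tU_i$ for each $i<\omega$. Write $\Ty_i(\Gamma)=\Tm(\Gamma,\tU_i)$ for its set of terms, and $\Ty_\omega(\Gamma)$ for the set of all types. There are \emph{lifts} $\up_i^j:\Ty_i(\Gamma)\to\Ty_j(\Gamma)$ for $i\leqslant j\leqslant\omega$, which are functorial in the levels and commute with substitution. The lift $\up_i^\omega$ is the usual decoding, and we suppress it when an element of $\Ty_i$ is used as a type. Each $\Ty_i$ contains $\tU_j$ for $j<i$ and is closed under all the other formers, and the lifts preserve the formers. We write $F(\vec p)$ for a former $F$ applied to \emph{components} $\vec p$; the formers $\tU_j$ have no components.

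Interpret each operation by its counterpart in Definition~\ref{def:G}, ignoring annotations and lifts. This assigns a strategy $\sem A$ or $\sem t$ in $\Str(X)$ to each type or term whose context has variables $X$, and an environment $\sem\Gamma$ to each context.

\begin{lemma}[Well-defined interpretation]
The map $\sem-$ commutes with substitution and respects judgmental equality.
\end{lemma}
\begin{proof}
All the operations on strategies commute with substitution. The rules for Pi- and Sigma-types hold by \eqref{eq:betaeta}, and the equations for lifts are trivial. For the computation rules, Definition~\ref{def:constructors} gives $c(\vec\alpha)\,\kappa\,\vec\mu=\mu_c\,\vec\alpha\,\vec r$, where $\vec r$ is $\nu\,\kappa\,\vec\mu$ for $\suc(\nu)$ and $\lambda b.\,\varphi\,b\,\kappa\,\vec\mu$ for $\tsup(\alpha,\varphi)$. These are the denotations of the recursive calls.
\end{proof}

\subsection{Normal forms}
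\begin{definition}[Normal and neutral]
The following predicates are defined by a simultaneous induction. A type is called normal if it is normal at level $\omega$.
\begin{enumerate}
\item $F(\vec p)\in\Ty_i(\Gamma)$ is \emph{normal at level $i$} if its type components are normal at level $i$ and its term components are normal. So is $\up_j^it$, if $t$ is neutral at $\tU_j$.
\item A variable is \emph{neutral} at its type. Let $t$ be neutral at $F(\vec p)$, with $\vec p$ normal. According as $F$ is $\Pi$, $\Sigma$ or inductive, the terms $t\,a$, or $t.0$ and $t.1$, or $\elim(C,\vec m,t)$ are neutral at their types, provided that $a$, $C$ and $\vec m$ are normal.
\item If $\vec p$ is normal, then $\lambda x.b$, $\langle a,b\rangle$ and $c(\vec a)$ are \emph{normal} at $F(\vec p)$, provided that $a$, $b$ and $\vec a$ are normal. A term that is neutral at an inductive type, or at a type $\up_j^\omega t$ with $t$ neutral, is normal at that type. An element of $\Ty_i(\Gamma)$ that is normal at level $i$ is normal at $\tU_i$.
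\end{enumerate}
\end{definition}

These are predicates on equivalence classes, so `normal' means `equal to a normal form'. By induction, they are preserved by inserting variables in the context, without changing the height of the derivation, and lifts preserve normality. A neutral term is built from a variable $x$ by a sequence of \emph{steps}, and it denotes a strategy $x\cdot e$. An application contributes $\sem a$ to $e$, a projection contributes a digit, and an elimination contributes $\lambda\vec x.\lambda z.\sem C$ and $\sem{\vec m}$.

\begin{lemma}[Injectivity on normal forms]\label{lem:inj}
In any context:
\begin{itemize}
\item[(a)] if $A$ and $A'$ are normal at level $i$ and $\sem A=\sem{A'}$, then $A=A'$;
\item[(b)] if $t$ is neutral at $A$, $t'$ is neutral at $A'$ and $\sem t=\sem{t'}$, then $A=A'$ and $t=t'$;
\item[(c)] if $t$ and $t'$ are normal at $A$ and $\sem t=\sem{t'}$, then $t=t'$.
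\end{itemize}
\end{lemma}
\begin{proof}
We use induction on the derivation for the unprimed object, together with the following observation.
\begin{itemize}
\item[$(\dagger)$] Let $\sem{F(\vec p)}=\sem{F'(\vec p\,')}$, with all components normal. By Lemma~\ref{lem:sep}, $F=F'$ and corresponding components have equal denotations. If the induction hypothesis applies to $\vec p$, it gives $\vec p=\vec p\,'$, from left to right.
\end{itemize}

(a) No code is an atom. So either $(\dagger)$ applies, or $A=\up_j^it$ and $A'=\up_{j'}^it'$ with $t,t'$ neutral. In the second case (b) gives $\tU_j=\tU_{j'}$, hence $j=j'$ by Lemma~\ref{lem:sep}, and $t=t'$.

(b) By Lemma~\ref{lem:sep}, the two terms start from the same variable, and their spines have the same strategies and the same digits. Suppose that their first $k$ steps agree, giving one term of one type $T$. Every step contributes at least one item to the spine. So either both derivations stop here, and we are done, or both continue. In the second case, they write $T$ as $F(\vec p)$ and $F'(\vec p\,')$ with normal components. By $(\dagger)$, the two next steps are of the same kind and have the same annotations. They contribute the same items. So they use the same digit or, by the induction hypothesis, the same $a$, or the same $C$ and $\vec m$. Thus the first $k+1$ steps agree.

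(c) The form of $\sem A$ determines which rules can end the two derivations. At a universe use (a), and at an atom use (b). At an inductive type, Lemma~\ref{lem:cons} shows that either both terms are neutral, and (b) applies, or both have the same constructor. In that last case, and at Pi- and Sigma-types, the annotations agree by $(\dagger)$. The immediate subterms have equal denotations, by Lemma~\ref{lem:cons} or \eqref{eq:betaeta}. So they agree, from left to right, by the induction hypothesis.
\end{proof}

\subsection{Faithfulness}\label{sec:computability}
We show next that everything is normal. Write $\Delta\ext\Gamma$ if $\Delta$ is $\Gamma$ followed by zero or more declarations. A \emph{predicate} on $A\in\Ty_i(\Gamma)$ is a family $R=(R_\Delta)_{\Delta\ext\Gamma}$ of sets $R_\Delta\subseteq\Tm(\Delta,A)$.

\begin{definition}[Computability]\label{def:comp}
By recursion on $i\leqslant\omega$, let $\Gamma\Vdash_iA\searrow R$ be the least relation closed under the clauses below. For $A\in\Ty_i(\Gamma)$ and $B\in\Ty_i(\Gamma,x:A)$, let $(*)$ stand for the premises
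\[
\Gamma\Vdash_iA\searrow Q,\qquad\Delta\Vdash_iB[a]\searrow S^{\Delta,a}\quad\text{for all $\Delta\ext\Gamma$ and $a\in Q_\Delta$}.
\]
\begin{itemize}
\item[(C1)] If $t$ is neutral at $\tU_j$ and $j\leqslant i$, then $\Gamma\Vdash_i\up_j^it\searrow R$, where $R_\Delta$ is the set of terms neutral at this type.
\item[(C2)] If $j<i$, then $\Gamma\Vdash_i\tU_j\searrow R$, where $R_\Delta=\{\,B\mid\Delta\Vdash_jB\searrow R'\text{ for some }R'\,\}$.
\item[(C3)] Given $(*)$, we have $\Gamma\Vdash_i\Pi(A,B)\searrow R$ and $\Gamma\Vdash_i\Sigma(A,B)\searrow R'$, where
\begin{align*}
R_\Delta&=\{\,t\mid t\,a\in S^{\Delta',a}_{\Delta'}\text{ for all $\Delta'\ext\Delta$ and $a\in Q_{\Delta'}$}\,\},\\
R'_\Delta&=\{\,t\mid t.0\in Q_\Delta\text{ and }t.1\in S^{\Delta,t.0}_\Delta\,\}.
\end{align*}
\item[(C4)] For an inductive type $T$, given the premises listed below, $\Gamma\Vdash_iT\searrow R$. Here $R$ is the least family such that each $R_\Delta$ contains the terms neutral at $T$ and the terms listed.
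\begin{itemize}
\item $\tZ$, $\tO$, $\tN$ have no premises. List nothing for $\tZ$, list $\star$ for $\tO$, and list $\zero$ and $\suc(n)$ with $n\in R_\Delta$ for $\tN$.
\item $A+B$ has premises $\Gamma\Vdash_iA\searrow Q$ and $\Gamma\Vdash_iB\searrow Q'$. List $\inl(a)$ for $a\in Q_\Delta$, and $\inr(b)$ for $b\in Q'_\Delta$.
\item $\tW(A,B)$ has premises $(*)$. List $\tsup(a,f)$ whenever $a\in Q_\Delta$, and $f\,b\in R_{\Delta'}$ for all $\Delta'\ext\Delta$ and $b\in S^{\Delta,a}_{\Delta'}$.
\item $\tId(A,a,b)$ has premises $\Gamma\Vdash_iA\searrow Q$ and $a,b\in Q_\Gamma$. List $\refl(a)$ if $a=b$ in $\Delta$.
\end{itemize}
\end{itemize}
\end{definition}

\begin{lemma}[Neutral, computable and normal terms]\label{lem:escape}
Let $\Gamma\Vdash_iT\searrow R$. Then $T$ is normal at level $i$, and so are the components displayed in the last clause of the derivation. Each $R_\Delta$ contains all terms neutral at $T$, and consists of normal terms.
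\end{lemma}
\begin{proof}
We use induction on $i$, and then on the derivation. Clause (C1) is immediate. In (C2), neutral terms belong to $R_\Delta$ by (C1), and the members of $R_\Delta$ are normal by the hypothesis for level $j$.

In (C3) and (C4), the components are normal by the induction hypothesis, and hence so is $T$. For the component $B$ in $(*)$, note that a fresh variable $x$ is neutral, so $x\in Q_{\Gamma,x:A}$, and $B$ itself occurs in a premise.

For $\Pi(A,B)$, let $t$ be neutral and $a\in Q_{\Delta'}$. Then $a$ is normal, so $t\,a$ is neutral and lies in $S^{\Delta',a}_{\Delta'}$. Next let $t\in R_\Delta$. Then $t\,x$ is normal for a fresh $x$, and so $t=\lambda x.t\,x$ is normal. For $\Sigma(A,B)$, argue in the same way with $t.0$, $t.1$ and $t=\langle t.0,t.1\rangle$.

In (C4), the neutral terms are included by definition. Members of $R_\Delta$ are normal by induction on their generation. For $\tsup(a,f)$, the type $B[a]$ is normal, and a fresh variable $y:B[a]$ lies in $S^{\Delta,a}_{\Delta,y:B[a]}$. So $f\,y$ is normal, and hence so is $f=\lambda y.f\,y$.
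\end{proof}

\begin{lemma}[Uniqueness, lifting and weakening]\label{lem:struct}
Let $\Gamma\Vdash_iT\searrow R$.
\begin{enumerate}
\item If $\Gamma\Vdash_jT'\searrow R'$ and $\up_i^\omega T=\up_j^\omega T'$, then $R=R'$.
\item If $i\leqslant j$, then $\Gamma\Vdash_j\up_i^jT\searrow R$.
\item If $\Delta'\ext\Delta\ext\Gamma$, then $\Delta\Vdash_iT\searrow R|_\Delta$ and $R_\Delta\subseteq R_{\Delta'}$. Here $R|_\Delta$ is the restriction of $R$ to the extensions of $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Use induction on the first derivation. Since $\sem T=\sem{T'}$, Lemma~\ref{lem:sep} shows that both derivations end with the same clause and the same former, and that the displayed components have equal denotations. These components are normal by Lemma~\ref{lem:escape}. So, once lifted to level $\omega$, they are equal by Lemma~\ref{lem:inj}. By the induction hypothesis the premises carry the same predicates, and therefore $R=R'$.

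(2) This is a direct induction, as lifts preserve the formers.

(3) Use induction on $i$, and then on the derivation. For the first assertion, apply the same clause over $\Delta$. Its premises are premises of the given derivation, or follow from them by the induction hypothesis. The inclusion is clear for (C1) and for Pi-types, and for (C2) it follows from the hypothesis for level $j$. For the other types, the induction hypothesis gives the inclusions for the premises. In the presence of $(*)$, together with (1), it also gives $S^{\Delta,a}|_{\Delta'}=S^{\Delta',a}$. This settles Sigma-types, and settles (C4) by induction on the generation of $R_\Delta$.
\end{proof}

Call a type $T$ in $\Delta$ \emph{computable} if $\Delta\Vdash_\omega T\searrow R$ for some $R$, and then call the members of $R_\Delta$ \emph{computable at $T$}. By Lemma~\ref{lem:struct}(1), we may describe these terms using any derivation for $T$ that we can build. A substitution $\rho:\Delta\to\Gamma$ is \emph{computable} if $\rho(x)$ is computable at $A[\rho]$ for each $x:A$ in $\Gamma$. All three notions are stable under extending $\Delta$, by Lemma~\ref{lem:struct}(3).

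\begin{lemma}[Fundamental lemma]\label{lem:fund}
Let $\rho:\Delta\to\Gamma$ be computable. If $A$ is a type in $\Gamma$, then $A[\rho]$ is computable. If $\Gamma\vdash t:A$, then $A[\rho]$ is computable and $t[\rho]$ is computable at it.
\end{lemma}
\begin{proof}
We use induction on the derivation of the type or term, for all $\rho$ at once. The assertions concern equivalence classes, so the conversion rule needs no argument. The case of a variable is the definition of a computable substitution.

\emph{Formers and lifts.} By (C2), a term $B$ is computable at $\tU_i$ exactly when $\Delta\Vdash_iB\searrow R$ for some $R$. So we can treat all levels together. For a former with components $A$ and $B$ as in $(*)$, the hypothesis for $A$ gives $Q$. For $\Delta'\ext\Delta$ and $a\in Q_{\Delta'}$, the substitution $(\rho,a)$ is computable by Lemma~\ref{lem:struct}, and the hypothesis for $B$ gives $S^{\Delta',a}$. Thus $(*)$ holds, and (C3) or (C4) applies. The other formers follow directly from (C2) and (C4), and the lifts from Lemma~\ref{lem:struct}(2).

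\emph{Pi- and Sigma-types, and constructors.} The annotations are premises. So, as just shown, the type in question has a derivation by (C3) or (C4) with these components. Application and projections preserve computability by (C3). So do abstraction and pairing, by (C3), the equation $(\lambda x.b)[\rho]\,a=b[\rho,a]$ and the equations for projections. Constructors preserve computability by (C4). For $\tsup(a,f)$, the condition on $f$ in (C4) is exactly computability at $B[a]\to\tW(A,B)$.

\emph{Eliminators.} We suppress $\rho$. The parameters of $I$ are computable. By the hypothesis for the motive, $C[\vec u,d]$ is a computable type whenever $\vec u$ and $d$ are computable in some $\Delta'\ext\Delta$. Hence each $M_c$ has a derivation by (C3) with its displayed components. So $m_c$, being computable, sends computable arguments to computable results.

We show that $\elim(C,\vec m,d)$ is computable at $C[\vec u,d]$ for all such $\Delta'$, $\vec u$ and $d$, by induction on the generation of $d$ in (C4). Suppose that $d$ is neutral. By Lemma~\ref{lem:escape}, the parameters, $\vec u$ and $\vec m$ are normal. So is $C$, since we may instantiate it at fresh variables, which are computable. Thus $\elim(C,\vec m,d)$ is neutral, and hence computable. Suppose instead that $d=c(\vec a)$. Then the term equals $m_c\,\vec a\,\vec r$, and $\vec a$ is computable by (C4). The list $\vec r$ is computable by the inner induction hypothesis: apply it to $n$ for $\suc(n)$, and to every $f\,b$ with $b$ computable for $\tsup(a,f)$. So $m_c\,\vec a\,\vec r$ is computable.
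\end{proof}

\begin{theorem}[Faithfulness]\label{thm:faithful}
All types and terms are computable and normal. The map $\sem-$ is injective on each $\Ty_i(\Gamma)$ and each $\Tm(\Gamma,A)$.
\end{theorem}
\begin{proof}
The identity substitution on $\Gamma$ is computable, by induction on $\Gamma$: the last type of $\Gamma$ is computable by Lemma~\ref{lem:fund}, and its variable is neutral. Now apply Lemmata~\ref{lem:fund}, \ref{lem:escape} and \ref{lem:inj}.
\end{proof}

\begin{corollary}[Inversion]\label{cor:inv}
Let $T$ be a type. If $\sem T$ is a code, then $T=F(\vec p)$ for the former $F$ of that code and unique components $\vec p$, whose denotations give the components of the code. In particular $\sem T\neq\tU_\omega$. If $\sem T$ is an atom, then $T=\up_j^\omega t$ with $t$ neutral.
\end{corollary}
\begin{proof}
Inspect a derivation of the normality of $T$, using Lemma~\ref{lem:sep} and Theorem~\ref{thm:faithful}.
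\end{proof}

\subsection{Terms denote winning strategies}
For a context $\Gamma$ and an inductive $I$ over it, the environment $\sem\Gamma^{\sem I}$ is the denotation of a context, which we call $\Gamma^I$. It extends $\Gamma$ by variables $C:\Pi_{\vec x:\Theta_I}(I(\vec x)\to\tU_0)$ and $\vec m:\vec M$.

\begin{theorem}[Soundness]\label{thm:sound}
If $A\in\Ty_i(\Gamma)$, then $\sem\Gamma\vdash\sem A:\tU_i$ is winning. If $\Gamma\vdash t:A$, then $\sem\Gamma\vdash\sem t:\sem A$ is winning.
\end{theorem}
\begin{proof}
Everything is normal, and defensible claims are winning. So it suffices to prove the following, in all contexts $\Gamma$, by induction on the height of a derivation of normality or neutrality.
\begin{itemize}
\item[(a)] If $A$ is normal at level $i$, then $\sem\Gamma\vdash\sem A:\tU_i$ is defensible.
\item[(b)] If $t$ is neutral at $A$, then some $\omega$-unfolding leads from a declaration of $\sem\Gamma$ to $\sem t:\sem A$, and records only states that are winning over $\sem\Gamma$.
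\item[(c)] If $t$ is normal at $I(\vec u)$, and $\Gamma$ contains variables $C,\vec m$ of the types used in $\Gamma^I$, then $\sem\Gamma\vdash\sem t\,C\,\vec m:C\,\sem{\vec u}\,\sem t$ is defensible.
\item[(d)] If $t$ is normal at $A$, then $\sem\Gamma\vdash\sem t:\sem A$ is defensible.
\end{itemize}
At each height we prove (d) last. We use Lemma~\ref{lem:decomp} and Corollary~\ref{cor:inv} throughout.

(a) The only attack is empty. If $A=F(\vec p)$, defend with the head $\sharp F$. The obligations are the components, which are winning by (a) and (d). If $A=\up_j^it$ with $t$ neutral, then the unfolding in (b) ends in $\tU_j$, and it is a defence.

(b) For a variable, take the empty unfolding. An application or a projection adds one step, and the argument of an application is winning by (d). For $\elim(C,\vec m,t)$, pass from $\sem t:\sem{I(\vec u)}$ to the induction principle, and read $\lambda\vec x.\lambda z.\sem C$ and $\sem{\vec m}$. These are winning by (a) and (d). The state reached is $\sem{\elim(C,\vec m,t)}:\sem{C[\vec u,t]}$.

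(c) The only attack is empty. If $t$ is neutral, take the unfolding in (b), pass to the induction principle, and read $C$ and $\vec m$. This ends in the attacked state, so it is a defence. The new obligations $m_c:M_c$ are axioms. The remaining one is $C:K_\omega$. Its only attack introduces variables $\vec x,z$, and the defence ends in $C\,\vec x\,z:\tU_0$, with axioms as obligations.

If $t=c(\vec a)$, then $\sem t\,C\,\vec m=m_c\,\sem{\vec a}\,\vec r$. Unfolding $m_c:M_c$ along this spine ends in the atom $C\,\sem{\vec u}\,\sem t$, so it is a defence. The obligations $\sem{\vec a}$ are winning by (d). For $\suc(n)$, the further obligation $\sem n\,C\,\vec m:C\,\sem n$ is winning by (c). For $\tsup(a,f)$, the derivation presents $f$ as $\lambda b.t'$, with $t'$ normal at the W-type in $\Gamma,b:B[a]$. The further obligation is $\lambda b.\,\sem{t'}\,C\,\vec m:\Pi_{b:\sem{B[a]}}\,C\,\sem{t'}$, which is winning by (c) for $t'$.

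(d) At Pi- and Sigma-types use the induction hypothesis, and at a universe use (a). If $\sem A$ is an atom, then $t$ is neutral, and (b) gives the defence. At an inductive type, weaken the derivation to $\Gamma^I$, which preserves its height, and use (c).
\end{proof}

\subsection{Full completeness}
Player's motives are not terms of a type, so we need one auxiliary notion. A \emph{kind} over $\Gamma$ is an expression $\Pi_{\vec x:\Theta}\tU_\omega$, where $\Gamma,\Theta$ is a context and $\Theta$ may be empty. Its \emph{terms} are the expressions $\lambda\vec x.B$, where $B$ is a type in $\Gamma,\Theta$. Kinds and their terms have the evident denotations.

\begin{definition}[Honest claims]
A claim is \emph{honest} if, whenever it has the form $\sem\Gamma\vdash\sigma:\sem A$ for a context $\Gamma$ and a type or kind $A$ over $\Gamma$, there is a term $t$ of $A$ in $\Gamma$ with $\sem t=\sigma$. Let $\cH$ be the set of honest claims.
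\end{definition}

\begin{lemma}[Definability of defences]\label{lem:defence}
Consider a complete $\omega$-unfolding from $h:H$ to $\nu:T$, all of whose recorded states are honest over $\sem\Gamma$.
\begin{enumerate}
\item If $h:H$ occurs in $\sem\Gamma$, then $\nu=\sem t$ and $T=\sem A$ for some $\Gamma\vdash t:A$.
\item If $h:H$ is a symbol declaration of level $i$, then $\nu=\sem A$ for some $A\in\Ty_i(\Gamma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We follow the unfolding, keeping the current state in the form $\sem t:\sem A$ with $\Gamma\vdash t:A$. Initially $t$ is a variable. If $\sem A$ is not terminal, Corollary~\ref{cor:inv} gives three cases.

If $A=\Pi(A_1,B)$, the step records $\alpha:\sem{A_1}$. By honesty $\alpha=\sem a$ with $a:A_1$, and we continue with $t\,a:B[a]$. If $A=\Sigma(A_1,B)$, we continue with $t.0$ or $t.1$. If $A=I(\vec u)$, the unfolding passes to the induction principle. Being complete, it then reads a motive and all the methods. The motive is recorded at $K_\omega$, which denotes a kind, so it equals $\lambda\vec x.\lambda z.\sem C$ for a type family $C$. The methods are then recorded at the denotations of the types $M_c$ for this $C$, so they denote terms $\vec m$. We continue with $\elim(C,\vec m,t):C[\vec u,t]$.

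(2) From left to right, each recorded state has a second component that denotes a type or a kind. Honesty therefore supplies components $\vec p$ of level $i$ for the former $F$ with $h=\sharp F$. When $i<\omega$, a term $b:A_1\to\tU_i$ supplies the component $b\,x$ under a binder. Take $A=F(\vec p)$.
\end{proof}

\begin{theorem}[Full completeness]\label{thm:full}
Every winning claim is honest.
\end{theorem}
\begin{proof}
By Definition~\ref{def:winning}, it suffices to show that axioms and $\cH$-defensible claims are honest.

\emph{Axioms.} Let $\sem\Gamma\vdash x:\sem A$ be an axiom, so that $x$ has a type $B$ in $\Gamma$ with $\sem B=\sem A$. If $A$ is a type, then $A=B$ by faithfulness, and $x$ is the required term. If $A$ were a kind, repeated inversion of $B$ would give a type that denotes $\tU_\omega$, contrary to Corollary~\ref{cor:inv}.

\emph{Universes and kinds.} Let $\sem\Gamma\vdash\sigma:\tU_i$ be $\cH$-defensible, where $i\leqslant\omega$, and consider the defence against the empty attack. If its head is a symbol, Lemma~\ref{lem:defence}(2) shows that $\sigma$ denotes an element of $\Ty_i(\Gamma)$. If its head is a variable, then Lemma~\ref{lem:defence}(1), (D3) and Corollary~\ref{cor:inv} give $\Gamma\vdash t:\tU_j$ with $j\leqslant i$ and $\sem t=\sigma$, and we take $\up_j^it$. The case of a kind reduces to the case $i=\omega$, by Lemma~\ref{lem:decomp} and \eqref{eq:betaeta}.

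\emph{Types.} Every type $A$ in $\Gamma$ is computable. We show by induction on a derivation of $\Gamma\Vdash_\omega A\searrow R$ that, for every $\sigma$, if $\sem\Gamma\vdash\sigma:\sem A$ is $\cH$-defensible, then $\sigma$ denotes a term of $A$. Clause (C2) has just been treated.

In (C1), $\sem A$ is an atom, so the defence against the empty attack has a variable as its head. Lemma~\ref{lem:defence}(1) gives $\Gamma\vdash t:A'$ with $\sem t=\sigma$ and $\sem{A'}=\sem A$. By faithfulness, $A'=A$.

In (C3) we use Lemma~\ref{lem:decomp}. For $\Pi(A_1,B)$, the type $B$ in $\Gamma,x:A_1$ occurs in a premise. So $\sigma\,x=\sem b$ for some $b:B$, and $\sigma=\sem{\lambda x.b}$. For $\Sigma(A_1,B)$, we first get $\sigma.0=\sem a$ with $a:A_1$. Since $a$ is computable, $B[a]$ occurs in a premise. So $\sigma.1=\sem b$ with $b:B[a]$, and $\sigma=\sem{\langle a,b\rangle}$.

It remains to treat (C4), where $A=I(\vec u)$. The only attack leads to the environment $\sem{\Gamma^I}$ and the atom $C\,\sem{\vec u}\,\sigma$, and its defence has a variable as its head. Lemma~\ref{lem:defence}(1) gives a term in $\Gamma^I$. We discard this term and keep its \emph{type} $T$, which by (D3) satisfies
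\[
\sem T=C\,\sem{\vec u}\,\sigma.
\]
By Corollary~\ref{cor:inv}, $T$ is the lift of a neutral term of a universe. By Lemma~\ref{lem:sep}, this neutral term starts from the variable $C$, whose type is $\Pi_{\vec x:\Theta_I}(I(\vec x)\to\tU_0)$. So, by inversion, it has the form $C\,\vec u\,'\,s$ with $\Gamma^I\vdash s:I(\vec u\,')$. Lemma~\ref{lem:sep} now gives $\sem{\vec u\,'}=\sem{\vec u}$ and $\sem s=\sigma$, and faithfulness gives $\vec u\,'=\vec u$.

We have thus defined $\sigma$ in $\Gamma^I$, and must remove $C$ and $\vec m$. Substitute the constant family $\tO$ for $C$. Each $M_c$ becomes an iterated Pi-type that ends in $\tO$, so we may substitute for $m_c$ the constant function with value $\star$. Let $\rho:\Gamma\to\Gamma^I$ be this substitution. Then $\Gamma\vdash s[\rho]:I(\vec u)$. Since $\sigma$ involves only the variables of $\Gamma$, we have $\sem{s[\rho]}=\sigma$.
\end{proof}

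\begin{theorem}[Fully and faithfully complete game semantics]\label{thm:main}
The structure $\GG$ is a CwF that supports Pi- and Sigma-types with their $\eta$-rules, Zero-, One-, sum, N-, W- and Id-types, and cumulative universes. The interpretation is an isomorphism from the term model onto $\GG$, which preserves all this structure strictly.
\end{theorem}
\begin{proof}
Fix a context $\Gamma$. By Theorems~\ref{thm:faithful}, \ref{thm:sound} and \ref{thm:full}, the map $\sem-$ is a bijection from $\Ty_i(\Gamma)$ onto the types of level $i$ over $\sem\Gamma$. By the same theorems it is a bijection from $\Tm(\Gamma,A)$ onto the terms of $\sem A$ over $\sem\Gamma$. By induction on their length, it is then a bijection on contexts and on substitutions. By definition, it carries each syntactic operation to the corresponding operation of Definition~\ref{def:G}. Hence these operations preserve winning, and satisfy all the equations of MLTT.
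\end{proof}

\subsection{Intensionality}\label{sec:intensionality}
Streicher's criteria \cite{Str93} hold in the model of \cite{AJV15}, while the second one fails in that of \cite{Yam19}. In $\GG$ they take the following form.

\begin{corollary}[Criteria of intensionality]\label{cor:streicher}
In $\GG$:
\begin{enumerate}
\item over $\Gamma,\,x:A,\,y:A,\,p:\tId(A,x,y)$, the terms $x$ and $y$ are different;
\item over $X:\tU_0,\,B:X\to\tU_0,\,x:X,\,y:X,\,p:\tId(X,x,y)$, the types $B\,x$ and $B\,y$ are different;
\item if a closed type $\tId(A,\alpha,\beta)$ has a winning strategy, then $\alpha=\beta$.
\end{enumerate}
Moreover, function extensionality has no winning strategy.
\end{corollary}
\begin{proof}
Items (1) and (2) follow from Lemma~\ref{lem:sep}. In (3), the strategy denotes a closed normal term. No closed term is neutral, so this term is of the form $\refl(a)$, and $\alpha=\sem a=\beta$.

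Finally, let $f=\lambda x.\zero$ and $g=\lambda x.\elim(\tN,\zero,\lambda n.\lambda r.\zero,x)$. Induction on $x$ proves $\Pi_{x:\tN}\tId(\tN,f\,x,g\,x)$. But $\sem f\neq\sem g$ by Lemma~\ref{lem:cons}, so by (3) the type $\tId(\tN\to\tN,f,g)$ has no winning strategy.
\end{proof}

\subsection{Independence of Markov's principle}\label{sec:markov}
Write $\neg A$ for $A\to\tZ$, and $S(f)$ for $\Sigma_{n:\tN}\tId(\tN,f\,n,\zero)$. Markov's principle is the type $\Pi_{f:\tN\to\tN}(\neg\neg S(f)\to S(f))$. Its underivability in type theory is known \cite{MC17,PT18}. We include a proof to show that the main application of \cite{Yam19} holds for $\GG$. The argument is the classical one for Heyting arithmetic; see \cite{Tro73}.

\begin{corollary}[Markov's principle]
Markov's principle has no winning strategy in $\GG$, and no proof in MLTT.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the two assertions are equivalent. For a Turing machine $e$, let $f_e$ be a closed term, obtained by primitive recursion, whose value at a numeral $n$ is $\zero$ exactly when $e$ halts within $n$ steps. The type $\tZ$ has no closed normal term. So if $\neg S(f_e)$ has a closed term, then $e$ does not halt. The set of such $e$ is recursively enumerable, and the set of non-halting machines is not. Hence we may fix a non-halting $e$ such that $\neg S(f_e)$ has no closed term.

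Let $\Gamma=(h:\neg\neg S(f_e))$. The only neutral term in $\Gamma$ is $h$. Indeed, any other one would begin with an application $h\,k:\tZ$. This would give a closed term of $\neg\neg\neg S(f_e)$, and hence of $\neg S(f_e)$.

A proof of Markov's principle would give a normal term $\langle n,p\rangle$ of $S(f_e)$ in $\Gamma$. As $h$ has a Pi-type, $n$ is a numeral and $p$ is built by $\refl$. So $f_e\,n=\zero$. By Lemma~\ref{lem:cons}, distinct numerals are not equal, and so $e$ halts, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AOV18} A. Abel, J. \"Ohman and A. Vezzosi. Decidability of conversion for type theory in type theory. \emph{Proc. ACM Program. Lang.} 2 (POPL), 2018.
\bibitem{AJV15} S. Abramsky, R. Jagadeesan and M. V\'ak\'ar. Games for dependent types. In \emph{ICALP}, 2015. arXiv:1508.05023.
\bibitem{BL18} V. Blot and J. Laird. Extensional and intensional semantic universes: a denotational model of dependent types. In \emph{LICS}, 2018.
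\bibitem{CCF26} M. Carneiro, T. Coquand, A. Frabetti Mathieu, M. Lennon-Bertrand, P.-A. Melli\`es and S. Weirich. Definitional inversion, without normalisation. arXiv:2607.13662, 2026.
\bibitem{Cla09} P. Clairambault. Least and greatest fixpoints in game semantics. In \emph{FoSSaCS}, 2009. arXiv:1001.0641.
\bibitem{Coq19} T. Coquand. Canonicity and normalization for dependent type theory. \emph{Theoret. Comput. Sci.} 777, 2019. arXiv:1810.09367.
\bibitem{CH19} T. Coquand and S. Huber. An adequacy theorem for dependent type theory. \emph{Theory Comput. Syst.} 63, 2019.
\bibitem{Dyb96} P. Dybjer. Internal type theory. In \emph{Types for Proofs and Programs}, Springer, 1996.
\bibitem{FS14} P. Fu and A. Stump. Self types for dependently typed lambda encodings. In \emph{RTA-TLCA}, 2014.
\bibitem{Hof97} M. Hofmann. Syntax and semantics of dependent types. In \emph{Semantics and Logics of Computation}, Cambridge University Press, 1997.
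\bibitem{Hug97} D. J. D. Hughes. Games and definability for System F. In \emph{LICS}, 1997.
\bibitem{HO00} J. M. E. Hyland and C.-H. L. Ong. On full abstraction for PCF: I, II, and III. \emph{Inform. and Comput.} 163, 2000.
\bibitem{KNO02} A. D. Ker, H. Nickau and C.-H. L. Ong. Innocent game models of untyped $\lambda$-calculus. \emph{Theoret. Comput. Sci.} 272, 2002.
\bibitem{MC17} B. Mannaa and T. Coquand. The independence of Markov's principle in type theory. \emph{Log. Methods Comput. Sci.} 13(3), 2017.
\bibitem{ML84} P. Martin-L\"of. \emph{Intuitionistic Type Theory}. Bibliopolis, 1984.
\bibitem{McC98} G. McCusker. \emph{Games and Full Abstraction for a Functional Metalanguage with Recursive Types}. Springer, 1998.
\bibitem{Par88} M. Parigot. Programming with proofs: a second order type theory. In \emph{ESOP}, 1988.
\bibitem{PT18} P.-M. P\'edrot and N. Tabareau. Failure is not an option: an exceptional type theory. In \emph{ESOP}, 2018.
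\bibitem{Str93} T. Streicher. \emph{Investigations into Intensional Type Theory}. Habilitation thesis, LMU M\"unchen, 1993.
\bibitem{Tro73} A. S. Troelstra (ed.). \emph{Metamathematical Investigation of Intuitionistic Arithmetic and Analysis}. Lecture Notes in Math. 344, Springer, 1973.
\bibitem{VJA18} M. V\'ak\'ar, R. Jagadeesan and S. Abramsky. Game semantics for dependent types. \emph{Inform. and Comput.} 261, 2018.
\bibitem{Yam16a} N. Yamada. Game-theoretic interpretation of intuitionistic type theory. arXiv:1601.05336, 2016.
\bibitem{Yam16b} N. Yamada. Game semantics for Martin-L\"of type theory. arXiv:1610.01669, 2016.
\bibitem{Yam19} N. Yamada. Game semantics of Martin-L\"of type theory. arXiv:1905.00993. Journal version in \emph{Math. Structures Comput. Sci.}, 2023.
\bibitem{Yam22} N. Yamada. Game semantics of universes. arXiv:2203.13069, 2022.
\end{thebibliography}

\end{document}
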